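\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\vskip6pt\noindent{\it Remark.}}{\hfill$\blacksquare$\vskip6pt}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kperp}{\KK^{\perp}}
\newcommand{\KG}{\KK^{\GG}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ered}{\mathcal{E}_{red}}
\newcommand{\Gau}{\mathscr{G}}
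\newcommand{\gE}{\mathfrak{g}_E}
\newcommand{\IP}[1]{\langle #1\rangle}

\title{\sffamily Generalized K\"ahler reduction for instantons:\\ a proof by bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bursztyn, Cavalcanti and Gualtieri showed that, over a compact four-manifold with an even generalized K\"ahler structure, reduction of the space of connections produces Hitchin's generalized K\"ahler structure on the instanton moduli space. We give a short proof of this theorem. Their identities between Laplacians are replaced by a comparison of bidegrees, which is local and holds for every connection.
\end{abstract}

\tableofcontents

\section{Introduction}

The instanton moduli space $\M$ of a compact K\"ahler surface is itself K\"ahler, being a K\"ahler quotient of a complex submanifold of the space $\A$ of connections \cite[Sec.~6.5]{DK}. Hitchin \cite{Hi} found that $\M$ is generalized K\"ahler whenever the four-manifold $M$ is generalized K\"ahler of even type, and asked whether a quotient construction explains this too. Bursztyn, Cavalcanti and Gualtieri \cite{BCG15} proved that it does. Our purpose is to simplify the proof of their theorem.

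Hitchin works with the two complex structures $I_\pm$ of $M$. Each induces a Hermitian structure on $\M$, by a theorem of L\"ubke and Teleman \cite{LT}, and he compares the two metrics and their torsions by calculation. Recent accounts of this method are \cite{Wi,Pa}. Cavalcanti \cite{Ca06} obtains the two Hermitian structures by reduction, decomposing the moment map in a different way for each, and in \cite{Ca12} he derives the L\"ubke--Teleman structure from Hodge theory on strong KT manifolds.

In \cite{BCG15} the whole structure is reduced at once. The fibre of $T\A\oplus T^*\A$ is the space of odd forms with values in the adjoint bundle, on which the geometry of $M$ defines a constant generalized K\"ahler structure $(\J_1,\J_2)$. The reduced Courant algebroid is modelled on the space $\KG$ of odd forms satisfying
\begin{equation}\label{eq:intro}
D_+v=0,\qquad D_+\star v=0.
\end{equation}
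Here $D=d_A+H\wedge$, the operator $\star$ is the generalized Hodge star, and $D_+$ is the self-dual part of $D$. The problem is to show that $\J_1$ preserves $\KG$. The solution in \cite{BCG15} regards $\KG$ as a space of harmonic forms. It splits $D$ into four operators, finds their adjoints, and uses the instanton equation to prove identities between three Laplacians.

We work with the first-order equations \eqref{eq:intro} instead. An odd form has four components, of bidegrees $(\pm1,\pm1)$. The sum of the two equations involves only one pair of opposite components, and their difference involves only the other pair. But $D_+$ takes opposite components into complementary subbundles, so each component is a solution by itself. This proves that $\J_1$ preserves $\KG$.

The framework we use is not new. The bigrading is due to Gualtieri \cite{Gu04}, the reduction procedure is that of \cite{BCG07,BCG08}, and the action on $\A$ comes from \cite{Ca06,BCG15}. The two eigenspaces of the generalized metric are also treated separately in \cite{Ca06,Wa}, and the bidegrees of $D_+$ already enter the Laplacian computation of \cite{BCG15}. Our contribution is to observe that these bidegrees alone imply the theorem. We verify the remaining steps directly, so that the proof rests only on basic elliptic theory, the standard construction of $\M$, and the description of generalized complex structures by differential forms.

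Sections~\ref{sec:gk} and~\ref{sec:red} fix conventions for generalized K\"ahler geometry and for reduction. In Section~\ref{sec:inst} we construct the reduced Courant algebroid, prove the theorem (\S\ref{sec:main}), and identify the result with Hitchin's structure. We end by recovering the relation with Donaldson's $\mu$-map.

\section{Generalized K\"ahler four-manifolds}\label{sec:gk}

A closed 3-form $H$ on a manifold $M$ determines a pairing and a Courant bracket on $\TT M=TM\oplus T^*M$:
\begin{equation}\label{eq:courant}
\begin{aligned}
\IP{X+\xi,Y+\eta}&=\tfrac12(\eta(X)+\xi(Y)),\\
[X+\xi,Y+\eta]&=[X,Y]+\Lie_X\eta-i_Yd\xi-i_Yi_XH.
\end{aligned}
\end{equation}
The projection to $TM$ is the \emph{anchor}. An \emph{exact Courant algebroid} is a vector bundle with a pairing, bracket and anchor which are locally of this form.

\begin{definition}
A \emph{generalized K\"ahler structure} on an exact Courant algebroid consists of two commuting orthogonal complex structures $\JJ_1,\JJ_2$, whose $i$-eigenbundles are closed under the bracket, such that $\IP{\GG\,\cdot,\cdot}$ is positive definite for $\GG=-\JJ_1\JJ_2$.
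\end{definition}

The anchor identifies each $\pm1$-eigenbundle $V_\pm$ of $\GG$ with $TM$. It carries $\pm\IP{\cdot,\cdot}|_{V_\pm}$ to one and the same metric $g$, and $\JJ_1|_{V_\pm}$ to complex structures $I_\pm$, with Hermitian forms $\omega_\pm$. The triple $(g,I_+,I_-)$ determines the structure up to isomorphism \cite{Gu14}. From now on $M$ is a generalized K\"ahler four-manifold, oriented by $I_+$, and we choose the splitting of $\TT M$ in which $V_\pm=\{Z\pm gZ\}$.

The Clifford algebra of $\TT M$ acts on forms by $(X+\xi)\cdot\varphi=i_X\varphi+\xi\wedge\varphi$. In particular so does $\mathfrak{so}(\TT M)\cong\mathfrak{spin}(\TT M)$, and this Lie algebra preserves the \emph{Chevalley pairing} $(\varphi,\psi)_{Ch}=-(\varphi\wedge\psi^t)_{top}$, where $t$ reverses the order of wedge products. For a positive orthonormal frame of $V_+$, put $\star=-e_4e_3e_2e_1$. Evaluating on monomials and comparing with the Hodge star $*$, we find that $\star=*$ in degrees $1,2$ and $\star=-*$ in degrees $0,3,4$. Hence
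\begin{equation}\label{eq:positive}
\star^2=1,\qquad (\varphi,\star\psi)_{Ch}=g(\varphi,\psi)\,\mathrm{vol}.
\end{equation}
We call a form \emph{self-dual} if it is fixed by $\star$.

We need the following standard facts about a single generalized complex structure $\JJ$, with $i$-eigenbundle $L$ \cite[Sec.~3]{Gu11}. The complex forms are the sum of the $ip$-eigenbundles $U^p$ of $\JJ$, for $p=-2,\dots,2$, and these alternate in parity. Clifford multiplication by $L$ raises $p$ by one, and multiplication by $\overline L$ lowers it by one. Finally \cite[Thm.~3.15]{Gu11},
\begin{equation}\label{eq:integrable}
(d+H\wedge)\,\Gamma(U^p)\subset\Gamma(U^{p-1}\oplus U^{p+1}).
\end{equation}

Let $U^{p,q}=U^p_{\JJ_1}\cap U^q_{\JJ_2}$ and $\J_k=\exp(\frac\pi2\JJ_k)$, so that $\J_1=i^p$ and $\J_2=i^q$ on $U^{p,q}$. We assume that the structure is \emph{even}: the forms in $U^2_{\JJ_1}$ are even or, equivalently, $\J_1^2$ is $+1$ on even forms and $-1$ on odd forms.

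\begin{lemma}[cf.\ \cite{Gu04}]\label{lem:star}
We have $\star=-\J_1\J_2$, so that $\star=-i^{p+q}$ on $U^{p,q}$. Moreover $U^{p,q}=0$ unless $|p|+|q|\le2$, the odd forms are the sum of the four bundles $U^{\pm1,\pm1}$, and $\omega_\pm$ are self-dual.
\end{lemma}

\begin{proof}
Take orthonormal frames $e_j$ of $V_+$ and $f_j$ of $V_-$ in which $\JJ_1$ sends the first vector to the second and the third to the fourth. Taking commutators with the frame vectors shows that, in the Clifford algebra,
\[
\JJ_1+\JJ_2=e_2e_1+e_4e_3,\qquad \JJ_1-\JJ_2=f_1f_2+f_3f_4.
\]
The four summands commute and square to $-1$. Therefore $|p\pm q|\le2$ and $\J_1\J_2=e_2e_1e_4e_3=-\star$. It follows that $\J_2^2=\J_1^{-2}$, so both $p$ and $q$ have the parity of the form. Lastly, $\J_1^2=-\star f_1f_2f_3f_4$ fixes the form $1$, which says that $I_-$ induces the same orientation as $I_+$.
\end{proof}

\section{Generalized reduction of an affine space}\label{sec:red}

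We recall from \cite{BCG07,BCG08} what it means for a structure to be obtained by reduction. Let a group $\Gau$ act on a manifold $N$, carrying the zero 3-form, with infinitesimal action $\psi$. \emph{Reduction data} consist of:
\begin{enumerate}
\item[(1)] a bracket-preserving lift $\tilde\psi:\mathrm{Lie}(\Gau)\to\Gamma(\TT N)$ of $\psi$, with isotropic image and closed covector parts;
\item[(2)] an equivariant \emph{moment map} $\mu:N\to\mathfrak h^*$, for some $\Gau$-module $\mathfrak h$, such that $0$ is a regular value and $P=\mu^{-1}(0)\to P/\Gau$ is a principal bundle.
\end{enumerate}
Let $\KK\subset\TT N$ be spanned by the image of $\tilde\psi$ and the differentials of the components $\mu_\lambda$, $\lambda\in\mathfrak h$. The \emph{reduced Courant algebroid} is
\[
\Ered=(\Kperp/\KK)|_P\big/\Gau,
\]
with the bracket induced from invariant sections of $\Kperp$. Given an invariant generalized K\"ahler structure on $N$, set $\KG=\Kperp\cap\GG\Kperp$. The structure \emph{reduces} if it preserves $\KG|_P$ and restricts to a generalized K\"ahler structure on $\KG|_P/\Gau\cong\Ered$.

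Our $N$ will be infinite-dimensional, so we do not invoke the general theorems of \cite{BCG07,BCG08}. It will, however, be open in an affine space. Sections of $\TT N$ are then vector-valued functions, and \eqref{eq:courant} reads $\IP{[u,v],w}=T(u,v,w)$, where
\begin{equation}\label{eq:T}
T(u,v,w)=\IP{\partial_uv,w}-\IP{\partial_vu,w}+\IP{\partial_wu,v}
\end{equation}
and $\partial_u$ is the derivative along the vector part of $u$. In particular, \emph{$T$ vanishes on sections with values in a fixed closed isotropic subspace}.

\section{The instanton moduli space}\label{sec:inst}

Let $M$ be compact and connected. Let $E\to M$ be a principal bundle for a compact, connected, semisimple group $G$, and let $\kappa$ be an invariant inner product on its Lie algebra. We write $\Omega^k$ for the $k$-forms with values in the adjoint bundle $\gE$, and $\Gau$ for the gauge group. Let $\A^*\subset\A$ be the open set of irreducible connections for which $d_A^+:\Omega^1\to\Omega^2_+$ is onto, and put
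\[
P=\{A\in\A^*:F_A^+=0\},\qquad \M=P/\Gau.
\]
By \cite{AHS} and \cite[Sec.~4.2]{DK}, $\M$ is a finite-dimensional manifold and $P\to\M$ is a principal bundle for $\Gau$ modulo the centre of $G$. We have $T_AP=\ker d_A^+$, and $T_{[A]}\M$ is the middle cohomology of the elliptic complex
\begin{equation}\label{eq:AHS}
\Omega^0\xrightarrow{\ d_A\ }\Omega^1\xrightarrow{\ d_A^+\ }\Omega^2_+.
\end{equation}
A \emph{slice} is the image of a local section of $P\to\M$. It is a finite-dimensional smooth family of connections, and an invariant object on $P$ is called smooth if it is smooth on slices. If irreducibility is taken to mean only that $d_A$ is injective on $\Omega^0$, then slices are orbifold charts, and what follows holds equivariantly on them.

\subsection{The extended gauge action}

We view $\xi\in\Omega^3$ as a covector on $\A$ by setting $\xi(X)=2\int_M\kappa(X\wedge\xi)$. Then $\TT_A\A=\Omega^1\oplus\Omega^3=\Omega^{od}$, with pairing $\IP{v,w}=\int_M\kappa(v,w)_{Ch}$.

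The operators $\J_1,\J_2$ act on the form part of $\Omega^{od}$, so they are gauge invariant. By Section~\ref{sec:gk} they are commuting orthogonal complex structures, and $\GG=-\J_1\J_2=\star$ turns the pairing into the $L^2$ inner product. Their $i$-eigenspaces are fixed isotropic subspaces, hence involutive by \eqref{eq:T}. Thus $(\J_1,\J_2)$ is an invariant generalized K\"ahler structure on $\A$.

Following \cite{BCG15}, define
\[
\tilde\psi(\gamma)|_A=d_A\gamma+H\gamma\quad(\gamma\in\Omega^0),\qquad
\mu_\lambda(A)=\int_M\kappa(F_A^+\wedge\lambda)\quad(\lambda\in\mathfrak h=\Omega^2_+).
\]
Both maps are equivariant. The covector $H\gamma$ is constant on $\A$, hence closed. So $[\tilde\psi(\gamma),\cdot\,]=\Lie_{\psi(\gamma)}$, and equivariance says that $\tilde\psi$ preserves brackets. Its image is isotropic, since $\IP{\tilde\psi(\gamma),\tilde\psi(\gamma)}=\int_Md\kappa(\gamma,\gamma)\wedge H=0$. We therefore have reduction data on $\A^*$, with reduced space $\M$.

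Put $D=d_A+H\wedge$ and $D_+=\frac12(1+\star)D$. The space $\Omega^{ev}_+$ of self-dual even forms consists of the sums $\alpha=\gamma+\lambda+\star\gamma$, with $\gamma$ and $\lambda$ as above.

\begin{lemma}\label{lem:K}
At every $A\in\A$ we have $\KK=D\Omega^{ev}_+$ and $\Kperp=\ker D_+$. If $F_A^+=0$, then $\KK\subset\Kperp$.
\end{lemma}

\begin{proof}
Since $d\mu_\lambda(X)=\int_M\kappa(d_AX\wedge\lambda)=\int_M\kappa(X\wedge d_A\lambda)$, we have
\begin{equation}\label{eq:Dalpha}
D\alpha=d_A\gamma+(H\gamma+d_A\lambda)=\tilde\psi(\gamma)+2\,d\mu_\lambda .
\end{equation}
This gives $\KK$. By Stokes' theorem,
\[
\IP{D\alpha,X+\xi}=\int_M\kappa(\lambda\wedge d_AX)-\int_M\kappa(\gamma,\,d_A\xi+H\wedge X).
\]
So $\Kperp$ is defined by the equations
\begin{equation}\label{eq:Kperp}
d_A^+X=0,\qquad d_A\xi+H\wedge X=0,
\end{equation}
which together say that $D_+(X+\xi)=0$. If $F_A^+=0$, then $D^2\alpha=[F_A\wedge\alpha]=[F_A,\gamma]$ is anti-self-dual, so $D_+D\alpha=0$.
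\end{proof}

\subsection{The Courant algebroid over the moduli space}

The next statement does not involve the complex structures. It confirms that Courant reduction \cite{BCG07} works here as it does in finite dimensions.

\begin{proposition}\label{prop:courant}
The bundle $\Ered$ is an exact Courant algebroid over $\M$, and $\KG|_P/\Gau\to\Ered$ is an isomorphism. The bracket is computed by applying $T$ to invariant sections of $\Kperp|_P$.
\end{proposition}

\begin{proof}
\emph{The bundle.} Let $A\in P$. Then $d_A$ is injective on $\Omega^0$ and on $\Omega^2_+$, and so is its symbol. By \eqref{eq:Dalpha} the same is true of $D$ on $\Omega^{ev}_+$. Hence $\KK$ admits the $L^2$-orthogonal projection $D(D^*D)^{-1}D^*$, which is smooth in $A$. Being isotropic, $\KK$ is $L^2$-orthogonal to $\star\KK$. This gives a smoothly varying orthogonal decomposition
\[
\Omega^{od}=\KK\oplus\KG\oplus\star\KK,\qquad\text{with}\quad \Kperp=\KK\oplus\KG .
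\]
Since $d_A:\Omega^3\to\Omega^4$ is onto by irreducibility, \eqref{eq:Kperp} shows that $X+\xi\mapsto[X]$ maps $\Kperp/\KK$ onto $T_{[A]}\M$. The kernel is $\{\xi\in\Omega^3:d_A\xi=0\}/d_A\Omega^2_+$. This is the middle cohomology of the complex dual to \eqref{eq:AHS}, that is, $T^*_{[A]}\M$.

\emph{The bracket.} Vector parts of elements of $\Kperp$ are tangent to $P$, so $T$ is defined on sections of $\Kperp|_P$. From \eqref{eq:T},
\[
T(u,v,w)+T(v,u,w)=\partial_w\IP{u,v},\qquad T(u,v,w)+T(u,w,v)=\partial_u\IP{v,w}.
\]
Let $u,v$ be invariant and let $k$ be any section of $\KK$. These identities make $T$ totally skew on the triple $u,v,k$. As $T(u,v,k)$ does not differentiate $k$, we may evaluate it by taking $k=D\alpha$ with $\alpha$ constant. Then $k$ has closed covector part by \eqref{eq:Dalpha}, so $T(k,u,v)=\IP{\Lie_{\psi(\gamma)}u,v}=0$. Thus $T$ descends to $\Ered$.

Along a slice $S$, represent sections of $\Ered$ by sections of $\Kperp$ with vector part tangent to $S$, and restrict their covector parts to $TS$. By the description of the fibres above, this identifies $\Ered$ locally with $\TT S$. The operations \eqref{eq:courant} commute with restriction, so the pairing, anchor and bracket become those of $\TT S$ with the zero 3-form.
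\end{proof}

\subsection{Reducing the generalized K\"ahler structure}\label{sec:main}

We can now prove the theorem of \cite{BCG15}. There, \eqref{eq:main} is stated for anti-self-dual connections.

\begin{theorem}\label{thm:main}
Let $M$ be a compact, even generalized K\"ahler four-manifold. For every connection $A\in\A$,
\begin{equation}\label{eq:main}
\J_1\KG|_A=\KG|_A .
\end{equation}
The structure $(\J_1,\J_2)$ on $\A$ reduces to a generalized K\"ahler structure on $\M$.
\end{theorem}

\begin{proof}
Let $\UU^{p,q}=\Gamma(U^{p,q}\otimes\gE)$. Locally, $D$ differs from $d+H\wedge$ by Clifford multiplication with a matrix of 1-forms. So by \eqref{eq:integrable} it changes each of $p$ and $q$ by $\pm1$. By Lemma~\ref{lem:star}, the bundles $U^{\pm2,\pm2}$ vanish, and $1+\star$ preserves bidegrees and kills $U^{0,0}$. Hence, as in Figure~\ref{fig:arrows},
\begin{equation}\label{eq:arrows}
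D_+\,\UU^{p,q}\subset\UU^{2p,0}\oplus\UU^{0,2q}\qquad\text{for } p,q\in\{1,-1\}.
\end{equation}

Let $v=\sum v^{p,q}$ lie in $\KG\otimes\CC$. By Lemma~\ref{lem:K} this means that $D_+v=0$ and $D_+\star v=0$. Since $\star v^{p,q}=pq\,v^{p,q}$, the sum and difference of these equations give
\[
D_+v^{1,1}+D_+v^{-1,-1}=0,\qquad D_+v^{1,-1}+D_+v^{-1,1}=0.
\]
By \eqref{eq:arrows}, the two terms of each equation have no bidegree in common, so all four terms vanish. Thus each $v^{p,q}$, being an eigenvector of $\star$, lies in $\KG\otimes\CC$. It is also an eigenvector of $\J_1$ and $\J_2$, so both operators preserve $\KG$. This proves \eqref{eq:main}.

By Proposition~\ref{prop:courant}, $\J_1$ and $\J_2$ now restrict to commuting orthogonal complex structures on $\Ered\cong\KG|_P/\Gau$, with $-\J_1\J_2$ positive. Sections $u,v,w$ of the $i$-eigenbundle of $\J_k$ take values in the fixed isotropic subspace $\ker(\J_k-i)\subset\Omega^{od}\otimes\CC$. Hence $\IP{[u,v],w}=T(u,v,w)=0$. As the eigenbundle is its own orthogonal complement, it is closed under the bracket.
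\end{proof}

\begin{figure}[ht]
\[
\xymatrix@R=2.5ex@C=2ex{
 & &\UU^{0,2}& &\\
 &\UU^{-1,1}\ar[ur]\ar[dl]& &\UU^{1,1}\ar[ul]\ar[dr]&\\
\UU^{-2,0}& &\UU^{0,0}& &\UU^{2,0}\\
 &\UU^{-1,-1}\ar[ul]\ar[dr]& &\UU^{1,-1}\ar[ur]\ar[dl]&\\
 & &\UU^{0,-2}& &}
\]
\caption{The operator $D_+$. Arrows from opposite sides never meet.}\label{fig:arrows}
\end{figure}

\begin{remark}
The splitting of solutions of \eqref{eq:intro} into their $(p,q)$-components used neither the instanton equation nor compactness. It holds on any open subset of $M$.
\end{remark}

\subsection{Comparison with Hitchin's bi-Hermitian structure}

Let $I_\pm$ act on 1-forms by $I_\pm X=-X\circ I_\pm$, which is multiplication by $i$ on forms of type $(0,1)$. Hitchin's structure \cite{Hi} is defined by means of the L\"ubke--Teleman horizontal spaces
\[
\tau_\pm=\{X\in\Omega^1:\ d_A^+X=0,\ \ \omega_\pm\wedge d_A(I_\pm X)=0\}.
\]
Each is a complement to $d_A\Omega^0$ in $\ker d_A^+$, and so is identified with $T_{[A]}\M$. His two Hermitian structures are given by $I_\pm$ and the $L^2$ metric on $\tau_\pm$.

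\begin{proposition}
The reduced generalized K\"ahler structure is Hitchin's, with the $L^2$ metric normalized by $2\kappa$.
\end{proposition}

\begin{proof}
The $\pm1$-eigenspace of $\star$ on complex odd forms is $\UU^{1,\pm1}\oplus\UU^{-1,\mp1}$, and its elements are the forms $X\pm*X$. Let $Z$ be a vector of type $(1,0)$ for $I_\pm$. Clifford multiplication by $Z\pm gZ$ maps $U^{1,\pm1}$ to $U^{2,\pm2}=0$. In degree zero this says that $X(Z)=0$ whenever $X\pm*X\in\UU^{1,\pm1}$, so such an $X$ has type $(0,1)$. Together with the conjugate statement, this gives
\[
\J_1(X\pm*X)=I_\pm X\pm*I_\pm X\qquad\text{for all }X\in\Omega^1 .
\]
By Theorem~\ref{thm:main}, the space $\tau'_\pm=\{X:X\pm*X\in\KG\}$ is therefore $I_\pm$-invariant. It lies in $\ker d_A^+$, and $\omega_\pm$ is self-dual, so $\tau'_\pm\subset\tau_\pm$. The anchor maps each eigenbundle of the reduced generalized metric isomorphically onto $T\M$, so $\tau'_\pm=\tau_\pm$. On this space the reduced complex structure is $I_\pm$, and the reduced metric is $\|X\pm*X\|^2_{L^2}=2\|X\|^2_{L^2}$.
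\end{proof}

\subsection{The \v Severa class}

For completeness we identify $\Ered$ globally. This was not needed above, and the calculation is essentially that of \cite{BCG15}.

Choose a connection $\theta$ on $P\to\M$, with curvature $\Theta$. Then $A+\theta$ defines a connection on the universal adjoint bundle over $\M\times M$. For horizontal $X,Y$ and $z\in TM$, its curvature satisfies $\FF(X,Y)=\Theta(X,Y)$ and $\FF(X,z)=X(z)$; compare \cite[Prop.~5.2.17]{DK}. Donaldson's $\mu$-map, normalized by the characteristic form $-\kappa(\FF\wedge\FF)$, sends $[H]$ to the class of $-\int_M\kappa(\FF\wedge\FF)\wedge H$.

\begin{proposition}
The \v Severa class of $\Ered$ is the image of $[H]$ under Donaldson's $\mu$-map.
\end{proposition}

\begin{proof}
Lift invariant horizontal fields $X,Y,Z$ to invariant sections $u=X+\xi$, $v=Y+\eta$, $w=Z+\zeta$ of $\Kperp$ whose covector parts annihilate the horizontal spaces. This is an isotropic splitting of $\Ered$. By \eqref{eq:courant} its 3-form, which represents the \v Severa class, is
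\[
H_{red}(X,Y,Z)=-2\IP{[u,v],w}=-\zeta([X,Y])-\xi([Y,Z])-\eta([Z,X]).
\]
The vertical part of $[X,Y]$ is $-d_A\Theta(X,Y)$. Since $w\in\Kperp$, we have $\zeta(d_A\gamma)=-2\int_M\kappa(\gamma,Z)\wedge H$. Therefore
\[
H_{red}(X,Y,Z)=-2\sum_{\mathrm{cyclic}}\int_M\kappa(\Theta(X,Y),Z)\wedge H ,
\]
which is the value of $-\int_M\kappa(\FF\wedge\FF)\wedge H$ on $X,Y,Z$.
\end{proof}

\end{document}
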